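\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}
\newcommand{\mi}{\widetilde M}
\newcommand{\oo}{\mathcal O}
\newcommand{\cd}{\mathcal D}
\newcommand{\rr}{\mathcal R}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title{A SHORT PROOF that BOUNDED PSEUDO-ANOSOV FLOWS are QUASIGEODESIC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract} $-$
Fenley proved that a pseudo-Anosov flow in a closed $3$-manifold with Gromov hyperbolic fundamental group is quasigeodesic exactly when its free homotopy classes of closed orbits have bounded size. We give a short proof. Under a divergent sequence of covering translations, the orbits which fail to escape lie in finitely many leaves. Since the orbit space is connected, all other leaves have a common limit. This bounds chains of perfect fits and gives a convergence group action on the flow ideal boundary. We then read the quasigeodesic inequality directly from this action, without showing that the action is uniform or that the boundary is a sphere.
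}

\section{Introduction}

This article concerns the large scale geometry of pseudo-Anosov flows in closed $3$-manifolds. A flow is {\em quasigeodesic} if, along each orbit in the universal cover, length is bounded above by an affine function of distance. It is {\em uniformly quasigeodesic} if one function works for all orbits. Our aim is a simple proof of Fenley's characterization of this property.

Suspensions are quasigeodesic, by work of Cannon and Thurston \cite{CT} and of Zeghib \cite{Ze}. In hyperbolic manifolds the property also holds for pseudo-Anosov flows almost transverse to finite depth foliations \cite{FM}, and for those without perfect fits \cite{Fe12}. It fails for $\mathbb R$-covered Anosov flows in these manifolds, which have infinite families of freely homotopic closed orbits \cite{Fe94}. Fenley showed in \cite{Fe16} that large families of this kind are the only obstruction. That result is the starting point of his later theorem on non $\mathbb R$-covered Anosov flows \cite{Fe22}.

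\begin{define}[\cite{Fe16}]\label{bounded}
A pseudo-Anosov flow is bounded if:

i) The number of closed orbits in a free homotopy class has a uniform upper bound, and no closed orbit has a non trivial free homotopy to itself.

ii) It is not orbit equivalent to a suspension Anosov flow.
\end{define}

We count a free homotopy from an orbit to itself as non trivial when it sweeps out a $\pi_1$-injective torus, which is how the condition is used in \cite{Fe16}. If $\pi_1(M)$ is Gromov hyperbolic, the upper bound is the only substantial requirement. It is the only one we use to show that a flow is quasigeodesic.

\vskip .1in
\noindent{\bf Main theorem} (Fenley \cite{Fe16}) $-$ {\em Suppose that $M$ is a closed $3$-manifold and $\pi_1(M)$ is Gromov hyperbolic. A pseudo-Anosov flow in $M$ is quasigeodesic if and only if it is bounded.}
\vskip .1in

As far as we know, the only previous proof is the one in \cite{Fe16}. It begins with a rigidity analysis of ideal quadrilaterals and with metric estimates for lozenges and perfect fits. It then constructs a flow ideal boundary $\rr$, shows that $\rr$ is a sphere, and proves that $\pi_1(M)$ acts on it as a convergence group. Its longest part shows that every point of $\rr$ is conical. Bowditch's theorem \cite{Bo}, a comparison of two compactifications of $\mi$, and a criterion from \cite{FM} complete the argument. Of these steps we retain only the set $\rr$ and the convergence property, for which we give a new proof.

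\vskip .15in
\noindent\underline{Strategy of proof of the Main theorem}
\vskip .05in

Almost all of the work goes into the following statement, in which $\pi_1(M)$ is not assumed to be hyperbolic.

\vskip .1in
\noindent{\bf Theorem A} $-$ {\em Let $\Phi$ be a pseudo-Anosov flow in a closed $3$-manifold, not orbit equivalent to a suspension Anosov flow. Suppose there is $N$ so that each non trivial covering translation preserves at most $N$ orbits of the lifted flow. Then $\Phi$ is uniformly quasigeodesic.}
\vskip .1in

Let $(g_n)$ be a divergent sequence of covering translations. The closing lemma shows that $g_np$ escapes in the orbit space unless $p$ lies in one of boundedly many {\em exceptional} leaves. If two other leaves cross, their intersection escapes, so their images have the same limit in $\rr$. By connectedness, {\em all} non exceptional leaves have the same limit. This observation is the main point of the article. It first gives:

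\vskip .1in
\noindent{\bf Theorem B} $-$ {\em Under the hypotheses of Theorem A, leaves joined by a chain of perfect fits never cross, and there is a uniform bound on the number of leaves so joined to a given leaf.}
\vskip .1in

The same observation, applied to $(g_n)$ and to $(g_n^{-1})$, then gives:

\vskip .1in
\noindent{\bf Theorem C} $-$ {\em Under the hypotheses of Theorem A, the space $\rr$ is compact and metrizable, and $\pi_1(M)$ acts on it as a convergence group.}
\vskip .1in

Finally, given an orbit, we assign to each point of $\rr$ the time at which it stops looking close to the forward endpoint of the orbit. Taking medians over triples produces a Lipschitz function on $\pi_1(M)$ which grows linearly along the orbit. This proves Theorem A.

The space $\rr$, and the plan of studying the flow through a convergence action on it, are due to Fenley \cite{Fe12,Fe16}. Manning, Schleimer and Segerman \cite{MSS} have carried out a related program for veering triangulations. Theorems B and C, and versions of Lemmas \ref{limit} and \ref{finite}, appear in \cite{Fe16} for bounded flows. We prove them all here, and we use no result of \cite{Fe16}. The median argument is an elementary substitute for counting nested annuli as in Bowditch \cite{Bo}, a method which Sun \cite{Su} applied to non uniform actions.

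\section{Background: Pseudo-Anosov flows and their orbit spaces}
\label{background}

We refer to \cite{Mo,FM,BM} for pseudo-Anosov flows, which include Anosov flows. Orbits are $C^1$ with a continuous non vanishing tangent field, so time and arc length are comparable. The facts quoted in this section all predate \cite{Fe16}.

Let $G=\pi_1(M)$, let $\phi_t$ be the lifted flow in $\mi$, and let $\Theta:\mi\to\oo$ be the projection to its orbit space. Then $\oo$ is a plane, $\mi\cong\oo\times\mathbb R$, and the flow acts properly \cite{FM}. In particular $G$ is torsion free. The plane $\oo$ has $G$-invariant stable and unstable singular foliations, whose leaves through $p$ we denote by $s(p)$ and $u(p)$. A leaf is a properly embedded line, or else a properly embedded union of at least three prongs at a singular point. Let $P\ge2$ be the largest number of prongs of a leaf.

A stable and an unstable leaf meet at most once. If they meet we say that they {\em cross}. A {\em rectangle} is an embedded square whose horizontal segments lie in stable leaves and whose vertical segments lie in unstable leaves. Two stable leaves which both cross two unstable leaves cut out a rectangle \cite[Section 4]{Fe99}. Each point has a neighborhood which is a union of at most $2P$ rectangles, one in each sector at the point.

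We identify a ray of a leaf with its subrays. Rays in disjoint leaves make a {\em perfect fit} if they are the two sides at the missing corner of a properly embedded rectangle with one corner removed. A ray makes at most one perfect fit on each side. Two leaves are {\em equivalent} if they are joined by a finite chain of leaves in which consecutive ones make a perfect fit. A {\em class} is an equivalence class of leaves. Each class is countable.

A point or leaf is {\em periodic} if its stabilizer in $G$ is non trivial. We use three standard dynamical facts.

\begin{itemize}
\item[(F1)] {\em Periodic leaves.} Singular points are periodic, and stabilizers of points are cyclic. A leaf contains at most one periodic point, and an element $g\ne1$ which preserves a leaf fixes a point in it. If $g\ne 1$ fixes $z$ and its prongs, then $g$ expands one of $s(z),u(z)$ away from $z$ and contracts the other one to $z$.

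\item[(F2)] {\em Contraction.} Orbits in a stable leaf are forward asymptotic, uniformly over the stable segments of a rectangle. We use the uniformity in this form. Suppose that
$$x_n\to x,\qquad g_n\phi_{t_n}(x_n)\to x',\qquad t_n\to+\infty,$$
where $g_n\in G$ and the points $\Theta(x_n)$ lie in a fixed rectangle. If $I_n$ is the stable segment of the rectangle through $\Theta(x_n)$, then $g_nI_n$ converges to the point $\Theta(x')$. The same holds for unstable segments when $t_n\to-\infty$.

\item[(F3)] {\em Closing lemma} (\cite{Ma}; see \cite[Proposition 1.4.7]{BM} for this form). Each neighborhood $U$ of a point $p\in\oo$ contains a neighborhood $V$ of $p$ with the following property. If $h\in G$ and $q,hq\in V$, and these two points lie in the same sector at $p$ in case $p$ is singular, then $h$ fixes a point of $U$.
\end{itemize}

In (F3) the two points may also lie on the same prong of a singular point $p$, since then $h$ preserves a singular leaf and fixes $p$.

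The next statement is contained in Theorems 4.8, 4.9 and 4.10 of \cite{Fe99}. The first two parts are proved there in the stronger form of chains of lozenges.

\begin{theorem}[\cite{Fe99}]\label{structure}
a) If $g\neq1$ fixes points $z,z'$, then $s(z)$ is equivalent to $s(z')$ or to $u(z')$.

b) Distinct leaves which are non separated in their leaf space are periodic and equivalent.

c) Suppose $\oo$ contains a product region, that is, a properly embedded copy of $[0,1]\times[0,\infty)$ on which the two foliations are the coordinate foliations. Then $\Phi$ is orbit equivalent to a suspension Anosov flow.
\end{theorem}

\begin{theorem}[{\cite[Theorem A and Lemma 3.20]{Fe12}}]\label{circle}
Suppose that $\Phi$ is not orbit equivalent to a suspension Anosov flow. Then $\oo$ compactifies to a closed disk $\cd=\oo\cup\partial\oo$ on which $G$ acts by homeomorphisms. Each ray converges to an ideal point in $\partial\oo$, and these points are dense. Two rays have the same ideal point if and only if they are joined by a finite sequence of rays, each making a perfect fit with the next.
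\end{theorem}

\section{Classes of leaves and limits of leaves}
\label{classes}

A class is {\em periodic} if it contains a periodic leaf. The first lemma is a familiar property of lozenges, and holds for every pseudo-Anosov flow.

\begin{lemma}\label{periodic}
Suppose that $g\ne1$ preserves the orientation of $\oo$ and fixes a leaf $l$ and each of its prongs. Then $g$ fixes all leaves equivalent to $l$, and it expands all of them or contracts all of them. Consequently no two leaves in a periodic class cross.
\end{lemma}

\begin{proof}
Let $l'$ make a perfect fit with a ray $r$ of $l$. There is only one such leaf on each side of $r$. Hence $g$ fixes $l'$ and one of its ends, and so all of its prongs. Let $z'$ be the fixed point in $l'$. Replacing $g$ by $g^{-1}$ if needed, assume that $g$ expands $l$. Then $g$ pushes the leaves crossing $r$ far out towards $l'$. These leaves also cross the other leaf through $z'$, at points tending to $z'$. So $g$ contracts that other leaf, and by (F1) it expands $l'$. The first assertion follows by induction.

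If $s(p)$ and $u(p)$ belong to one periodic class, then some such $g$ fixes both. It therefore fixes $p$ and expands exactly one of them, a contradiction.
\end{proof}

{\em From here to the end of Section \ref{quasi} we assume the hypotheses of Theorem A.}

\begin{lemma}\label{dichotomy}
A periodic class is finite. In a non periodic class every leaf is a line, no leaf is non separated from another leaf, and no three rays have the same ideal point.
\end{lemma}

\begin{proof}
In a periodic class every leaf contains a fixed point of one element $g\ne1$, so there are at most $2N$ leaves. The claims about lines and non separated leaves follow from (F1) and Theorem \ref{structure} b). If three rays have the same ideal point, then by Theorem \ref{circle} some ray at that point makes a perfect fit on both sides. The leaves crossing it far out converge to both partners. So the partners are non separated, and the class is periodic.
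\end{proof}

\begin{define}[\cite{Fe16}]
Write $\xi\sim\xi'$ if the points $\xi,\xi'$ of $\partial\oo$ are equal, or are ideal points of equivalent leaves. By Theorem \ref{circle} this is an equivalence relation. The flow ideal boundary is $\rr=\partial\oo/\!\sim$.
\end{define}

For now $\rr$ is only a set. We write $[\xi]$ for the image of $\xi$, and we identify the class $[l]$ of a leaf with the image of its ideal points. Define equivariant maps $e^\pm:\cd\to\rr$ by
$$e^+(p)=[s(p)],\quad e^-(p)=[u(p)]\quad\text{for }p\in\oo,\qquad e^\pm(\xi)=[\xi]\quad\text{for }\xi\in\partial\oo.$$
For $x\in\mi$ we put $e^\pm(x)=e^\pm(\Theta(x))$. The closure of a leaf $l$ in $\cd$ is denoted by $\overline l$.

\vskip .08in
\noindent{\bf Convention} $-$ To avoid passing to subsequences, fix a non principal ultrafilter on $\mathbb N$. All limits of sequences are taken along it, and ``almost all $n$'' refers to it. Thus every sequence in a compact Hausdorff space has a limit.
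\vskip .08in

The next lemma is a form of the escape lemma of \cite{Fe16}; compare also \cite[Observation 3.3]{BFM}.

\begin{lemma}[limits of leaves]\label{limit}
Let $l_n$ be stable leaves and let $a_n,b_n\in\overline{l_n}$. Then $e^+(\lim a_n)=e^+(\lim b_n)$. The same holds for unstable leaves and $e^-$.
\end{lemma}

\begin{proof}
Let $L\subset\cd$ be the Hausdorff limit of the $\overline{l_n}$, which is compact and connected. The stable leaves meeting $L$ are pairwise non separated. By Theorem \ref{structure} b) and Lemma \ref{dichotomy}, they are finite in number and lie in one class. So the union $F$ of their closures is closed, and $e^+$ is constant on $F$. It suffices to show that $L$ is a point or that $L\subset F$.

Suppose not. Then $l_n$ is not constant for almost all $n$. Take $\xi\in L-F$, which is necessarily in $\partial\oo$. Choose a closed half disk neighborhood $V$ of $\xi$ which misses $F$ and does not contain $L$. There are arcs $\alpha_n\subset l_n\cap V$ running from points tending to $\xi$ to the frontier of $V$. They escape compact sets of $\oo$, so their limit is a non degenerate interval $I\subset\partial\oo$.

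Take two disjoint rays ending at distinct interior points of $I$. For almost all $n$ the arc $\alpha_n$ meets both. As $l_n$ is not constant, the rays are unstable. They lie in different leaves, since each of these leaves meets $l_n$ only once. Fix one such index $n_0$. The two rays, together with $l_{n_0}$ and $l_n$, cut out rectangles whose sides in $l_n$ escape compact sets. The union of these rectangles is a product region. This contradicts Theorem \ref{structure} c).
\end{proof}

\section{Exceptional leaves and bounds on chains of perfect fits}
\label{exceptional}

A sequence $(g_n)$ in $G$ is {\em divergent} if it takes no single value for almost all $n$. Fix such a sequence. Let $p=\Theta(x)$, and suppose that $\lim g_np$ lies in $\oo$. Then there are times $t_n$ so that $g_n\phi_{t_n}(x)$ converges in $\mi$. Since $G$ acts properly, $\lim t_n=\pm\infty$. Since the flow acts properly, the sign depends only on $p$. We call $p$ {\em positive} or {\em negative} accordingly.

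Orbits in a stable leaf are forward asymptotic, so if one point of the leaf is positive then all are. Such a stable leaf is called {\em exceptional}, and so is an unstable leaf made of negative points. Two facts are immediate.

\begin{itemize}
\item[(E1)] The limit of $g_np$ lies in $\oo$ if and only if one of $s(p),u(p)$ is exceptional. They are never both exceptional.
\item[(E2)] Every leaf is exceptional for some divergent sequence. Indeed, take $x$ over the leaf, and let $g_n$ bring $\phi_{n}(x)$ back to a fixed compact set. For an unstable leaf use $\phi_{-n}(x)$.
\end{itemize}

\begin{lemma}\label{finite}
A divergent sequence has at most $4PN$ exceptional leaves.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound the stable ones by $2PN$. Let $p_1,\dots,p_k$ be positive points in distinct stable leaves, and let $p_i'=\lim g_np_i$. Cover a neighborhood of each limit point by at most $2P$ rectangles. For almost all $n$ the point $g_np_i$ lies in a fixed one, say $B_i$.

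Suppose that $B_i=B_j$. Let $J_n$ be the unstable segment of $B_i$ through $g_np_i$. The stable leaf of $g_np_j$ meets $J_n$, so $s(p_j)$ meets $g_n^{-1}J_n$. By (F2) applied to $(g_n^{-1})$, these segments converge to $p_i$. Leaves are closed, so $p_i\in s(p_j)$ and $i=j$. Hence there are at least $k/2P$ distinct points among the $p_i'$.

Choose disjoint neighborhoods of these points. For almost all $n$ and for every $i$, the point $g_np_i$ is as close to $p_i'$ as we wish. It also lies in a fixed sector or prong at $p_i'$, or equals $p_i'$. Take two such indices $n,n'$ with $g_n\neq g_{n'}$. By (F3), the element $g_{n'}g_n^{-1}$ has a fixed point in each neighborhood. Therefore $k/2P\le N$.
\end{proof}

For a stable leaf $l$ put
$$\lambda(l)=e^+(\lim a_n),\qquad\text{where } a_n\in g_n\overline l .$$
By Lemma \ref{limit} this does not depend on the choice of the $a_n$. For an unstable leaf use $e^-$. Leaves with a common ideal point have the same value of $\lambda$, so $\lambda$ is constant on each class.

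\begin{proposition}[the sink]\label{sink}
All non exceptional leaves have the same value $b\in\rr$ of $\lambda$, called the sink of $(g_n)$. Suppose in addition that $x_n\to x$ and $g_n\phi_{t_n}(x_n)\to x'$. Then $b=e^-(x')$ if $t_n\to+\infty$, and $b=e^+(x')$ if $t_n\to-\infty$.
\end{proposition}

\begin{proof}
Suppose that non exceptional leaves $s,u$ cross at $p$. By (E1) the point $\xi=\lim g_np$ is in $\partial\oo$, so $\lambda(s)=[\xi]=\lambda(u)$. By Lemma \ref{finite}, each rectangle meets non exceptional leaves of both foliations. Hence $\lambda$ has a single value on all the non exceptional leaves meeting a given rectangle. This value is the same for two rectangles whose interiors overlap. The set of non singular points of $\oo$ is connected, so the first assertion follows.

Now let $t_n\to+\infty$. Almost all $\Theta(x_n)$ lie in one rectangle. Let $u$ be a non exceptional unstable leaf meeting it, and let $q_n$ be the point of $u$ on the stable segment through $\Theta(x_n)$. By (F2), $g_nq_n\to\Theta(x')$. So $b=\lambda(u)=e^-(x')$. The other case is symmetric.
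\end{proof}

\begin{lemma}\label{spread}
Let $l$ be an exceptional leaf, let $p\in l$, and let $p'=\lim g_np$.

a) If some leaf equivalent to $l$ is not exceptional, then $e^+(p')=e^-(p')=b$.

b) Suppose that $l$ is a line which makes perfect fits at both ends, on the same side. Then every leaf equivalent to $l$ is exceptional.
\end{lemma}

\begin{proof}
We may assume that $l$ is stable. Then $\lambda(l)=e^+(p')$ by definition, and $b=e^-(p')$ by Proposition \ref{sink}. Since $\lambda$ is constant on the class of $l$, part a) follows.

Suppose that b) fails. By a), the class $b$ contains the crossing leaves $s(p')$ and $u(p')$. By Lemma \ref{periodic} it is not periodic. In particular $p'$ is non singular.

Every stable leaf close enough to $l$, on the side of the two perfect fits, crosses all the unstable leaves that $l$ crosses. This is seen from the two perfect fit rectangles and a thin rectangle along the rest of $l$. Choose such a leaf $s'$ which is not exceptional, so that $\lambda(s')=b$. Put $q=s'\cap u(p)$. Neither leaf through $q$ is exceptional, so $\lim g_nq\in\partial\oo$ by (E1).

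Take a rectangle with $p'$ in its interior. The class $b$ is countable. So we can choose unstable leaves $u_1,u_2$, not in this class, which pass through the rectangle on opposite sides of $p'$. For almost all $n$ both cross $g_nl$, and hence both cross $g_ns'$. Let $q_n^i=u_i\cap g_ns'$ and $q^i=\lim q^i_n$. Then $e^+(q^i)=\lambda(s')=b$. If $q^i$ were an ideal point, this would say that $[u_i]=b$. So $q^1$ and $q^2$ lie in $\oo$.

The leaves $s(q^1),s(q^2)$ are equal or non separated, and they belong to the non periodic class $b$. By Lemma \ref{dichotomy} they are one and the same line. Therefore the segments of $g_ns'$ from $q_n^1$ to $q_n^2$ converge to a compact segment of this line. But they contain $g_nq$, because $g_nu(p)$ separates $u_1$ from $u_2$. This contradicts $\lim g_nq\in\partial\oo$.
\end{proof}

We can now prove Theorem B.

\begin{proposition}\label{nocross}
Equivalent leaves do not cross. That is, $e^+(p)\ne e^-(p)$ for all $p\in\oo$.
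\end{proposition}

\begin{proof}
Otherwise take a shortest chain of perfect fits $l_0,\dots,l_k$ in which $l_0$ crosses $l_k$. Then $k\geq2$, the leaves are distinct, and $l_1$ meets none of the others. By Lemma \ref{periodic} their class is not periodic, so Lemma \ref{dichotomy} applies to it.

Thus $l_1$ is a line, and it makes its perfect fits with $l_0$ and $l_2$ at different ends. For $j\ge2$, the ideal point where $l_j$ fits with $l_{j+1}$ is not an ideal point of $l_1$, as no three rays end together. The leaves $l_2,\dots,l_k,l_0$, together with these ideal points, therefore form a connected subset of $\cd-\overline{l_1}$. So $l_0$ and $l_2$ are on the same side of $l_1$.

By (E2), choose a sequence for which $l_1$ is exceptional. By Lemma \ref{spread} b), both $l_0$ and $l_k$ are exceptional. They cross, which contradicts (E1).
\end{proof}

\begin{corollary}\label{classbound}
Every class has at most $4PN$ leaves.
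\end{corollary}

\begin{proof}
Choose a sequence for which one leaf of the class is exceptional. By Lemma \ref{spread} a) and Proposition \ref{nocross}, all its leaves are exceptional. Now apply Lemma \ref{finite}.
\end{proof}

\section{Convergence group action}
\label{convergence}

We give $\rr$ the quotient topology. The two results of this section prove Theorem C.

\begin{proposition}\label{topology}
The space $\rr$ is infinite, compact and metrizable. The maps $e^\pm:\oo\to\rr$ are continuous.
\end{proposition}

\begin{proof}
By Corollary \ref{classbound} the fibers of $\partial\oo\to\rr$ are finite, so $\rr$ is infinite. Suppose that $\xi_n\sim\xi_n'$. We can pass from $\xi_n$ to $\xi_n'$ in at most $4PN$ steps, each between two ideal points of one leaf. Applying Lemma \ref{limit} to each step gives $\lim\xi_n\sim\lim\xi_n'$. So $\sim$ is a closed relation on a compact metric space, and the quotient is compact and metrizable.

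If $p_n\to p$, let $\xi_n$ be an ideal point of $s(p_n)$. Then $\lim e^+(p_n)=[\lim\xi_n]=e^+(p)$ by Lemma \ref{limit}. The same argument applies to $e^-$.
\end{proof}

The {\em source} of a divergent sequence $(g_n)$ is defined to be the sink of $(g_n^{-1})$.

\begin{theorem}\label{conv}
Let $(g_n)$ be divergent, with source $a$ and sink $b$. For every sequence $(\zeta_n)$ in $\rr$, either $\lim\zeta_n=a$ or $\lim g_n\zeta_n=b$.
\end{theorem}

\begin{proof}
Regard $a$ and $b$ as finite subsets of $\partial\oo$, and lift $\zeta_n$ to $\xi_n\in\partial\oo$. Suppose that $\xi=\lim\xi_n$ is not in $a$ and that $\xi'=\lim g_n\xi_n$ is not in $b$. Choose closed intervals $I,J\subset\partial\oo$, with $\xi,\xi'$ in their respective interiors, so that $I$ misses $a$ and $J$ misses $b$.

Ideal points of leaves are dense, and only finitely many leaves are exceptional. So we may take the endpoints of $I$ to be ideal points of leaves which are non exceptional for $(g_n)$. We do the same for $J$ and $(g_n^{-1})$. By Proposition \ref{sink}, the endpoints of $g_nI$ converge into $b$ and those of $g_n^{-1}J$ converge into $a$. Hence, for almost all $n$, neither of the intervals $g_nI$ and $J$ contains an endpoint of the other. They are therefore disjoint. But both contain $g_n\xi_n$, a contradiction.
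\end{proof}

\section{Quasigeodesic behavior}
\label{quasi}

In this section we prove Theorem A. Fix a metric $\rho$ on $\rr$, a compact set $K\subset\mi$ with $GK=\mi$, and a finite symmetric generating set $S$ of $G$. Also fix three distinct points $\zeta_1,\zeta_2,\zeta_3$ of $\rr$. By Propositions \ref{nocross} and \ref{topology},
$$\delta=\min_{y\in K}\rho\big(e^+(y),e^-(y)\big)>0 .$$

\begin{lemma}\label{epsilon}
There is $\epsilon>0$ so that the $\zeta_i$ are more than $2\epsilon$ apart and the following never happens, for $h\in G$, $\sigma\in S$ and $c,c'\in\rr$ with $\rho(c,c')\ge\delta$: two of the points $h\zeta_i$ are within $\epsilon$ of $c$, and two of the points $h\sigma\zeta_i$ are within $\epsilon$ of $c'$.
\end{lemma}

\begin{proof}
Otherwise take examples $h_n,\sigma_n,c_n,c_n'$ with $\epsilon=1/n$. For almost all $n$ the generator and the two pairs of indices are constant. So $(h_n)$ collapses one fixed pair of distinct points to $\lim c_n$, and another to $\lim c_n'$. In particular it is divergent. Each pair contains a point other than the source, so by Theorem \ref{conv} both limits equal the sink. This contradicts $\rho(c_n,c_n')\ge\delta$.
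\end{proof}

\begin{lemma}\label{time}
There is $T>0$ with the following property. Suppose that $y\in K$, $t\ge T$, $h\in G$, and $y'=h\phi_t(y)\in K$. Then every $\zeta\in\rr$ satisfies
$$\rho\big(\zeta,e^+(y)\big)<\epsilon\qquad\text{or}\qquad\rho\big(h\zeta,e^-(y')\big)<\epsilon .$$
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $t_n\to+\infty$. The sequence $(h_n)$ is divergent because the flow acts properly. By Proposition \ref{sink}, its sink is $e^-(\lim y_n')$ and its source is $e^+(\lim y_n)$. Since $e^\pm$ are continuous, the counterexamples contradict Theorem \ref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix an orbit $x_t=\phi_t(x)$, and let $\gamma_\pm=e^\pm(x)$. For each $t$ choose $g_t\in G$ with $g_tx_t\in K$, and put $\rho_t(\zeta,\zeta')=\rho(g_t\zeta,g_t\zeta')$. Then $\rho_t(\gamma_+,\gamma_-)\ge\delta$. For $\zeta\in\rr$ define
$$\tau(\zeta)=\inf\{t:\ \rho_t(\zeta,\gamma_+)\ge\epsilon\}\ \in\ [-\infty,+\infty].$$
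If $t<\tau(\zeta)$, then $\rho_t(\zeta,\gamma_+)<\epsilon$ by definition. If $t>\tau(\zeta)+T$, then $\rho_t(\zeta,\gamma_-)<\epsilon$ by Lemma \ref{time}.

For $f\in G$, let $m(f)$ be the median of $\tau(f\zeta_1),\tau(f\zeta_2),\tau(f\zeta_3)$. The last two statements give:

\begin{itemize}
\item[(1)] If $t<m(f)$, then two of the $f\zeta_i$ are within $\epsilon$ of $\gamma_+$ in the metric $\rho_t$.
\item[(2)] If $t>m(f)+T$, then two of the $f\zeta_i$ are within $\epsilon$ of $\gamma_-$ in the metric $\rho_t$.
\end{itemize}

The points $g_t^{-1}\zeta_i$ are more than $2\epsilon$ apart in $\rho_t$. So (1) and (2) imply that
$$m(g_t^{-1})\ \le\ t\ \le\ m(g_t^{-1})+T .$$

Next let $f\in G$ and $\sigma\in S$. Suppose some $t$ satisfied $m(f)+T<t<m(f\sigma)$. Then (1) and (2) would contradict Lemma \ref{epsilon}, with $h=g_tf$, $c=g_t\gamma_-$ and $c'=g_t\gamma_+$. Hence $m(f\sigma)\le m(f)+T$. As $S$ is symmetric, $m$ is finite everywhere and is $T$-Lipschitz for the word metric. Writing $|\cdot|$ for word length on $G$, we obtain
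$$|t-t'|\ \le\ T+\big|m(g_t^{-1})-m(g_{t'}^{-1})\big|\ \le\ T+T\,|g_tg_{t'}^{-1}| .$$

Now $x_t\in g_t^{-1}K$ and $x_{t'}\in g_{t'}^{-1}K$. By the \v Svarc--Milnor lemma, $|g_tg_{t'}^{-1}|\le C\,d(x_t,x_{t'})+C$, where $C$ depends only on $M$, $K$ and $S$. None of the constants depends on the orbit, so $\Phi$ is uniformly quasigeodesic.
\end{proof}

\section{Free homotopies and the Main theorem}
\label{main}

We now drop the hypotheses of Theorem A and assume that $G$ is Gromov hyperbolic. Then $G$ contains no $\mathbb Z^2$. So $\Phi$ is not orbit equivalent to a suspension Anosov flow, and no orbit has a non trivial free homotopy to itself. Write $\Fix(h)$ for the set of fixed points of $h$ in $\oo$.

\vskip .1in
\noindent{\bf Bounded implies quasigeodesic}
\vskip .05in

Suppose that each free homotopy class contains at most $N_0$ closed orbits. We need this only for orbits traversed once, in the flow direction. By Theorem A it is enough to bound the size of $\Fix(h)$ for $h\ne1$. The only issue is that a fixed point may correspond to a multiple of a closed orbit.

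Suppose that $\Fix(h)$ is non empty. Since $G$ is torsion free and hyperbolic, $h$ lies in a unique maximal cyclic subgroup $E=\langle w\rangle$. Any element which conjugates a non trivial element of $E$ into $E$ belongs to $E$. The stabilizers of the points of $\Fix(h)$ are cyclic, so they are subgroups of $E$.

The homeomorphism $w^2$ of the plane preserves orientation and has a periodic point. By Brouwer's plane translation theorem \cite{Fr} it has a fixed point $z_0$. Let $k=2\cdot P!$, so that $w^k$ fixes all prongs at $z_0$. If $z\in\Fix(h)$, then $h^2$ fixes both $z_0$ and $z$. By Theorem \ref{structure} a) and Lemma \ref{periodic}, $w^k$ fixes a leaf through $z$. By (F1) it fixes $z$.

Thus each point of $\Fix(h)$ lies over a closed orbit representing $w^{\pm j}$ for some $1\le j\le k$. There are at most $2kN_0$ such closed orbits. Two points of $\Fix(h)$ over the same closed orbit differ by an element of $E$, so there are at most $k$ points over each. Hence $\Fix(h)$ has at most $2k^2N_0$ points, and Theorem A applies.

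\vskip .1in
\noindent{\bf Quasigeodesic implies bounded}
\vskip .05in

This direction is well known, and we follow the usual argument \cite{Fe94,Fe16}. A pseudo-Anosov flow in an atoroidal manifold has a dense orbit \cite[Proposition 2.7]{Mo}. The quasigeodesic inequality for the lifts of that orbit passes to all orbits by continuity. So $\Phi$ is uniformly quasigeodesic.

Let $h\ne1$. The orbits preserved by $h$ are at finite Hausdorff distance from each other. By the Morse lemma they are within a distance $D$ of each other, where $D$ does not depend on $h$. After conjugating $h$, they all meet the closed $D$-neighborhood of a fixed compact fundamental set. The projection of this neighborhood to $\oo$ is covered by a fixed finite number of rectangles.

Each rectangle contains at most one fixed point of $h$. For if it contains fixed points $z,z'$, then $s(z)\cap u(z')$ is also fixed, and by (F1) it equals both $z$ and $z'$. So the size of $\Fix(h)$ is uniformly bounded. Finitely many closed orbits which are freely homotopic, even up to powers and inverses, have distinct lifts preserved by one non trivial element. Therefore $\Phi$ is bounded. This completes the proof of the Main theorem. \qed

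\section{Concluding remarks}

\noindent{\bf The role of the hypotheses}

In the proof of Theorem A the bound $N$ is used only twice: to make periodic classes finite, and to count exceptional leaves. Gromov hyperbolicity is used only in Section \ref{main}. Singular orbits and non separated leaves need no separate geometric analysis, because they occur only in periodic classes, where Lemma \ref{periodic} applies.

\vskip .1in
\noindent{\bf Other results on the flow ideal boundary}

The article \cite{Fe16} proves more than its main theorem. It shows that the action on $\rr$ is uniform, deduces that boundedness forces $\pi_1(M)$ to be hyperbolic, and identifies $\mi\cup\rr$ with the Gromov compactification. We have not reproved these statements. The argument above shows that the quasigeodesic property does not depend on them.

{\footnotesize
\begin{thebibliography}{MSS}

\bibitem[BFM]{BFM} T. Barthelm\'e, S. Frankel and K. Mann, {\em Orbit equivalences of pseudo-Anosov flows}, arXiv:2211.10505.

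\bibitem[BM]{BM} T. Barthelm\'e and K. Mann, {\em Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[Bo]{Bo} B. Bowditch, {\em A topological characterisation of hyperbolic groups}, J. Amer. Math. Soc. {\bf 11} (1998), 643--667.

\bibitem[CT]{CT} J. Cannon and W. Thurston, {\em Group invariant Peano curves}, Geom. Topol. {\bf 11} (2007), 1315--1355.

\bibitem[Fe94]{Fe94} S. Fenley, {\em Anosov flows in $3$-manifolds}, Ann. of Math. {\bf 139} (1994), 79--115.

\bibitem[Fe99]{Fe99} S. Fenley, {\em Foliations with good geometry}, J. Amer. Math. Soc. {\bf 12} (1999), 619--676.

\bibitem[Fe12]{Fe12} S. Fenley, {\em Ideal boundaries of pseudo-Anosov flows and uniform convergence groups with connections and applications to large scale geometry}, Geom. Topol. {\bf 16} (2012), 1--110.

\bibitem[Fe16]{Fe16} S. Fenley, {\em Quasigeodesic pseudo-Anosov flows in hyperbolic $3$-manifolds and connections with large scale geometry}, Adv. Math. {\bf 303} (2016), 192--278; arXiv:1405.4542.

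\bibitem[Fe22]{Fe22} S. Fenley, {\em Non $\mathbb R$-covered Anosov flows in hyperbolic $3$-manifolds are quasigeodesic}, arXiv:2210.09238.

\bibitem[FM]{FM} S. Fenley and L. Mosher, {\em Quasigeodesic flows in hyperbolic $3$-manifolds}, Topology {\bf 40} (2001), 503--537.

\bibitem[Fr]{Fr} J. Franks, {\em A new proof of the Brouwer plane translation theorem}, Ergodic Theory Dynam. Systems {\bf 12} (1992), 217--226.

\bibitem[Ma]{Ma} B. Mangum, {\em Incompressible surfaces and pseudo-Anosov flows}, Topology Appl. {\bf 87} (1998), 29--51.

\bibitem[MSS]{MSS} J. Manning, S. Schleimer and H. Segerman, {\em From veering triangulations to convergence actions and back again}, arXiv:2609.14598.

\bibitem[Mo]{Mo} L. Mosher, {\em Dynamical systems and the homology norm of a $3$-manifold I: efficient intersection of surfaces and flows}, Duke Math. J. {\bf 65} (1992), 449--500.

\bibitem[Su]{Su} B. Sun, {\em A dynamical characterization of acylindrically hyperbolic groups}, Algebr. Geom. Topol. {\bf 19} (2019), 1711--1745.

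\bibitem[Ze]{Ze} A. Zeghib, {\em Sur les feuilletages g\'eod\'esiques continus des vari\'et\'es hyperboliques}, Invent. Math. {\bf 114} (1993), 193--206.

\end{thebibliography}
}

\end{document}
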